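\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\def\rn{{\mathbb R^n}}
\def\rd{{\mathbb R^d}}
\def\ci{{\mathcal I}}
\def\cb{{\mathcal B}}
\def\cs{{\mathcal S}}
\def\lz{\lambda}
\def\ls{\lesssim}
\def\wphi{\widetilde\phi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Trace Theorems]{Sharp Trace Theorems for Triebel-Lizorkin-Type Spaces with Variable Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article treats the trace problem on a hyperplane for the Triebel-Lizorkin-type space $F_{p(\cdot),q(\cdot)}^{s(\cdot),\phi}(\mathbb R^n)$, for all admissible $p$, $q$, $s$ and $\phi$. A necessary and sufficient condition for the existence of the trace is obtained, and the trace space is described whenever it exists. A second necessary and sufficient condition decides when the trace space is the expected Triebel-Lizorkin-type space. Even for constant exponents, the two conditions differ on an open set of parameters. Morrey spaces and $\mathrm{bmo}$ appear as endpoint trace spaces.
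\end{abstract}

\maketitle

\section{Introduction}

Traces on hyperplanes are among the oldest topics in the theory of function spaces. For the Triebel-Lizorkin space $F^s_{p,q}(\rn)$, the trace space is $F^{s-1/p}_{p,p}(\mathbb R^{n-1})$ provided that
\begin{equation}\label{classical}
s-1/p>(n-1)(1/p-1)_+;
\end{equation}
see \cite[Theorem 11.1]{fj}. If equality holds in \eqref{classical}, then the trace exists only for $p\le1$, and its range is a space of a different kind. For this borderline we refer the reader to \cite{fj,fjs,jo,js}. Traces of spaces defined by atoms without vanishing moments were studied by Schneider \cite{sc}.

For variable exponents, Diening, H\"ast\"o and Roudenko \cite[Theorem 3.13]{dhr} proved the trace theorem when \eqref{classical} holds uniformly on $\rn$; see also \cite{noi,yyze}. Yang, Zhuo and Yuan \cite{yzy} added a Morrey-type set function $\phi$ to this scale. They showed in \cite[Theorem 4.1]{yzy} that
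\begin{equation}\label{formula}
\Tr F_{p(\cdot),q(\cdot)}^{s(\cdot),\phi}(\rn)
=F_{p(\cdot,0),p(\cdot,0)}^{s(\cdot,0)-1/p(\cdot,0),\wphi}(\mathbb R^{n-1})
\end{equation}
under the assumption
\begin{equation}\label{old}
s_--1/p_->(n-1)(1/p_--1)_+ .
\end{equation}

More is known for constant exponents. For $\phi(Q)=|Q|^\tau$, formula \eqref{formula} was proved under \eqref{classical} in \cite[Theorem 6.8]{ysy}. Bu, Hyt\"onen, Yang and Yuan \cite[Theorem 5.13]{bhyy}, \cite[Section 6.1]{bhyy2} treated matrix weights, and relaxed \eqref{classical} to $s>n/p-n\tau$ when $n\tau p>n-1$. General growth functions were considered in \cite{nns,yyzh}. Haroske and Triebel \cite[Section 4.5]{ht} pointed out that the classical restriction does not fit their slope rules for Morrey smoothness spaces. To our knowledge, the exact range of the trace theorem has not been determined for variable exponents or for a general $\phi$.

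In this article we drop \eqref{old} and put no assumption in its place. We characterize when the trace exists (Theorem \ref{t-ex}) and when \eqref{formula} holds (Theorem \ref{t-for}), and we identify the trace space in all remaining cases in which the trace exists (Theorems \ref{t-ex} and \ref{t-int}).

We now recall the setting of \cite{yzy}. For a function $g$ on $\rn$, let $g_-$ and $g_+$ be its infimum and its supremum. We write $g\in C^{\log}_{\rm loc}(\rn)$ if $|g(y)-g(z)|\le C/\log(e+1/|y-z|)$. We write $g\in C^{\log}(\rn)$ if, in addition, $|g(z)-g_\infty|\le C/\log(e+|z|)$ for some constant $g_\infty$. The quasi-norm of $L^{p(\cdot)}$ is $\inf\{t>0:\int|f/t|^{p(z)}\,dz\le1\}$. For the cube $Q$ with center $z$ and side length $\ell(Q)=t$, let $\phi(Q)=\phi(z,t)\in(0,\infty)$, where
\begin{enumerate}
\item[(\textbf{S1})] $\phi(z,t)\sim\phi(z,2t)$;
\item[(\textbf{S2})] $\phi(y,t)\sim\phi(z,t)$ whenever $|y-z|\le t$.
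\end{enumerate}
A pair $\varphi_0,\varphi\in\cs(\rn)$ is \emph{admissible} if $\widehat\varphi_0$ and $\widehat\varphi$ are supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$, and have no zeros in $\{|\xi|\le5/3\}$ and $\{3/5\le|\xi|\le5/3\}$, respectively. For $j\ge1$, let $\varphi_j:=2^{jn}\varphi(2^j\cdot)$. The same notation is used for other kernels.

\begin{definition}\label{d-F}
Let $p,q\in C^{\log}(\rn)$ be bounded away from $0$ and $\infty$, let $s\in C^{\log}_{\rm loc}(\rn)\cap L^\infty(\rn)$, and let $\phi$ satisfy (\textbf{S1}) and (\textbf{S2}). The space $F:=F_{p(\cdot),q(\cdot)}^{s(\cdot),\phi}(\rn)$ consists of all $f\in\cs'(\rn)$ with
$$\|f\|_F:=\sup_{R\ {\rm dyadic}}\frac1{\phi(R)}\bigg\|\bigg\{\sum_{j\ge0,\ 2^{-j}\le\ell(R)}
\big[2^{js(\cdot)}|\varphi_j*f|\big]^{q(\cdot)}\bigg\}^{1/q(\cdot)}\bigg\|_{L^{p(\cdot)}(R)}<\infty.$$
\end{definition}

We always assume that
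\begin{equation}\label{nontrivial}
\inf_{k\ge0}\phi(0,2^k)>0.
\end{equation}
This excludes only the case $F=\{0\}$, as one sees by taking large cubes $R$ with a vertex at the origin.

Let $n\ge2$ and $d:=n-1$. For $x\in\rd$ and cubes $P\subset\rd$, put
$$p(x):=p(x,0),\qquad \beta(x):=s(x,0)-\frac1{p(x)},\qquad \sigma(x):=d\max\Big\{\frac1{p(x)}-1,0\Big\}$$
and $\wphi(P):=\phi(P\times[0,\ell(P)))$. These data satisfy the assumptions of Definition \ref{d-F} on $\rd$. We denote the right-hand side of \eqref{formula} by
$$B:=F^{\beta(\cdot),\wphi}_{p(\cdot),p(\cdot)}(\rd).$$

\begin{definition}\label{d-tr}
Fix $\Theta\in\cs(\rn)$ such that $\widehat\Theta$ has compact support and equals $1$ near the origin. We say that $F$ \emph{has a trace} if the limit
$$\Tr f:=\lim_{N\to\infty}(\Theta_N*f)(\cdot,0)$$
exists in $\mathcal D'(\rd)$ for every $f\in F$.
\end{definition}

\begin{remark}
In \cite{yzy} the trace is defined by restricting the Frazier-Jawerth atomic decomposition of $f$ term by term. The terms of side length at least $2^{-N}$ in that decomposition add up to $\Theta_N*f$ for a function $\Theta$ as above, so the two definitions agree. Moreover, statement (ii) of each of Theorems \ref{t-ex} and \ref{t-for} involves only test functions. Hence no other continuous extension of the pointwise restriction has a larger range of validity.
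\end{remark}

The remainder of the article is arranged as follows.

In Section \ref{s2}, we relate $F$ to a sequence space on the hyperplane. The results needed from \cite{yzy} are recalled in Lemma \ref{l-known}.

In Section \ref{s3}, we show that $F$ has a trace if and only if a certain integral of a covering content is finite. For $\phi\equiv1$ this becomes an integrability condition on $1/\beta$.

In Section \ref{s4}, we show that \eqref{formula} is equivalent to two Carleson-type conditions on the cubes where $\beta-\sigma$ is small or negative.

In Section \ref{s5}, we give intrinsic descriptions of the trace space. Together with \eqref{formula}, they cover all the spaces $F^{s,\tau}_{p,q}(\rn)$, $p,q<\infty$, that have a trace. For general data with $\inf\beta\le0$ for which \eqref{formula} fails, we have only the atomic description of Section \ref{s3}.

We close with some conventions. We write $X\ls Y$ if $X\le CY$ with $C$ depending only on the fixed data, and $X\sim Y$ if $X\ls Y\ls X$. The letter $P$ denotes a dyadic cube of $\rd$ of any size, $c_P$ its center, and $P^{(k)}$ its dyadic ancestor of side length $2^k\ell(P)$. Let $\ci_j$ be the set of dyadic cubes of $\rd$ of side length $2^{-j}$, $\ci:=\bigcup_{j\ge0}\ci_j$ and $\ci(P):=\{I\in\ci:I\subset P\}$. The letters $I,J$ denote members of $\ci$, and $U$ a member of $\ci_0$. Finally, $r:=\min\{1,p_-\}$, and $p':=p/(p-1)$ for $p>1$.

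\section{The boundary sequence space}\label{s2}

In this section, we introduce a sequence space $b$ and prove one restriction lemma and one extension lemma. For each $I\in\ci$, fix an arbitrary point $x_I\in I$, and let $p_I$, $\beta_I$, $\sigma_I$ be the values of $p$, $\beta$, $\sigma$ at $x_I$.

\begin{definition}
For $\lz=\{\lz_I\}_{I\in\ci}\subset\mathbb C$, let
$$[\lz]:=\inf\Big\{t>0:\ \sum_I|I|\big(\ell(I)^{-\beta_I}|\lz_I|/t\big)^{p_I}\le1\Big\},\qquad
\|\lz\|_b:=\sup_P\frac{[\lz\chi_{\ci(P)}]}{\wphi(P)}.$$
The space $b$ consists of all $\lz$ with $\|\lz\|_b<\infty$. We also put
\begin{equation}\label{Lambda}
\phi_*(I):=\inf_{P\supset I}\wphi(P),\qquad \Lambda_I:=\phi_*(I)\,\ell(I)^{\beta_I-d/p_I}.
\end{equation}
\end{definition}

It follows from the definitions that
\begin{equation}\label{single}
[\Lambda\chi_{\{I\}}]=\phi_*(I),\qquad|\lz_I|\le\Lambda_I\|\lz\|_b .
\end{equation}
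The space $b$ is a complete lattice with the Fatou property. Since $p_I/r\ge1$, it satisfies
\begin{equation}\label{convex}
\Big\|\Big(\sum_\nu|\lz^\nu|^r\Big)^{1/r}\Big\|_b^r\le\sum_\nu\|\lz^\nu\|_b^r.
\end{equation}
In particular, $\|\cdot\|_b^r$ is subadditive. The same holds for $[\,\cdot\,]$.

Let $N_I:=(2+|c_I|)/\ell(I)$. Then $\sum_IN_I^{-M}<\infty$ for $M>d$. If $y,z\in\rn$ lie within distance $C\ell(I)$ of $I\times\{0\}$, then the log-H\"older conditions give
\begin{equation}\label{log}
|p(y)-p(z)|\ls\frac1{\log N_I},\qquad |s(y)-s(z)|\ls\frac1{\log(2/\ell(I))}.
\end{equation}
If $P\supset I$ and $\ell(P)\ge2+|c_I|$, then $\wphi(P)\sim\phi(0,\ell(P))$. The first such ancestor is reached after $O(\log N_I)$ doublings. Hence (\textbf{S1}) and \eqref{nontrivial} imply
\begin{equation}\label{poly}
N_I^{-C}\le\phi_*(I)\le N_I^C.
\end{equation}

The next lemma is a quantitative form of a standard argument for variable exponents.

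\begin{lemma}\label{l-change}
Let $A\ge1$, $\bar p_I\in[p_-,p_+]$ and $\bar\beta_I\in\mathbb R$. Suppose that $N_I^{|\bar p_I-p_I|}\le A$ and $\ell(I)^{-|\bar\beta_I-\beta_I|}\le A$ whenever $\lz_I\ne0$. Then replacing $(p_I,\beta_I)$ by $(\bar p_I,\bar\beta_I)$ changes $[\lz]$ by a factor of at most $CA^C$ in either direction.
\end{lemma}

\begin{proof}
The number $[\lz]$ is the Luxemburg quasi-norm, with exponents $p_I$, of the sequence $\xi_I:=\ell(I)^{d/p_I-\beta_I}|\lz_I|$. The replacement changes $\xi_I$ by a factor of at most $A^C$. Fix $M>d/p_-$. For $0\le\xi\le1$, considering the cases $\xi\ge N_I^{-M}$ and $\xi<N_I^{-M}$, we obtain
$$\xi^{\bar p_I}\le A^M\xi^{p_I}+N_I^{-Mp_-}.$$
Thus $\sum\xi_I^{p_I}\le1$ implies $\sum\xi_I^{\bar p_I}\le A^M+C$. The same is true with the exponents interchanged, and the lemma follows.
\end{proof}

In particular, different choices of the points $x_I$ give uniformly equivalent quasi-norms. The cubes
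$$Q_I:=I\times[\ell(I),2\ell(I)),\qquad I\in\ci,$$
are pairwise disjoint; as in \cite[Section 11]{fj}, disjointness will remove $q$ from the problem. We have
\begin{equation}\label{cont}
\begin{split}
[\lz]&\sim\Big\|\sum_I\ell(I)^{-s(\cdot)}|\lz_I|\chi_{Q_I}\Big\|_{L^{p(\cdot)}(\rn)}\\
&\sim\Big\|\Big\{\sum_I\big(\ell(I)^{-\beta(\cdot)}|\lz_I|\chi_I\big)^{p(\cdot)}\Big\}^{1/p(\cdot)}\Big\|_{L^{p(\cdot)}(\rd)}.
\end{split}
\end{equation}
Indeed, fix $t>0$ and apply the mean value theorem on each $Q_I$ or $I$. Either modular then becomes the sum defining $[\lz]$, with exponents evaluated at points of $\overline{Q_I}$ or $\overline I$. Now use \eqref{log} and Lemma \ref{l-change}.

A \emph{$K$-atom} for a dyadic cube $Q$ with $\ell(Q)\le1$ is a function $a_Q\in C^K$, supported in $3Q$, such that $|\partial^\alpha a_Q|\le\ell(Q)^{-|\alpha|}$ for $|\alpha|\le K$. It is a \emph{$(K,L)$-atom} if, in addition, its moments of order less than $L$ vanish when $\ell(Q)<1$. The following facts are contained in \cite[Theorems 3.8 and 3.11, Proposition 3.20]{yzy}. They apply to $B$ as well.

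\begin{lemma}\label{l-known}
The space $F$ embeds continuously into $\cs'(\rn)$. Moreover, for sufficiently large $a$, $K$ and $L$, the following hold.
\begin{enumerate}
\item[(i)] Replacing $|\varphi_j*f|$ in Definition \ref{d-F} by
$$(\varphi_j^*f)_a:=\sup_y\frac{|\varphi_j*f(\cdot+y)|}{(1+2^j|y|)^{a}}$$
gives an equivalent quasi-norm.
\item[(ii)] If the $a_Q$ are $(K,L)$-atoms, then
$$\Big\|\sum_Q\lz_Qa_Q\Big\|_F\ls\sup_R\frac1{\phi(R)}\Big\|\Big\{\sum_{Q\subset R}\big(\ell(Q)^{-s(\cdot)}|\lz_Q|\chi_Q\big)^{q(\cdot)}\Big\}^{1/q(\cdot)}\Big\|_{L^{p(\cdot)}},$$
and the series converges in $\cs'(\rn)$ when the right-hand side is finite.
\end{enumerate}
\end{lemma}

The convergence in (ii) is unconditional, since the bound depends only on $|\lz_Q|$. Part (ii) is proved in \cite{yzy} for molecules, so supports in $5Q$ are also allowed. From now on, $a,K,L$ are fixed and large.

Fix $0\le\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\eta(\cdot-k)=1$, and let $\eta_I:=\eta((\cdot-c_I)/\ell(I))$. Then $\eta_I$ is supported in $2I$ and $\sum_{I\in\ci_j}\eta_I=1$.

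\begin{lemma}\label{l-res}
Let $\widehat\kappa_0\in C_c^\infty(\rn)$ and $\widehat\kappa\in C_c^\infty(\rn\setminus\{0\})$. For $f\in F$, let $g_j:=(\kappa_j*f)(\cdot,0)$ and
$$\lz_I:=\max_{|\alpha|\le K}2^{-j|\alpha|}\sup_{3I}|\partial^\alpha g_j|,\qquad I\in\ci_j.$$
Then $\|\lz\|_b\ls\|f\|_F$, and $\eta_Ig_j$ is $C\lz_I$ times a $K$-atom for $I$. Likewise, for kernels on $\rd$, $g\in B$ and $g_j:=\kappa_j*g$, these conclusions hold with $\|\lz\|_b\ls\|g\|_B$.
\end{lemma}

\begin{proof}
By the Calder\'on reproducing formula, $f=\sum_{i\ge0}\psi_i*\varphi_i*f$ for some admissible pair $\psi_0,\psi$. There is an $m$ such that $\kappa_j*\psi_i=0$ for $|i-j|>m$. For the other $i$,
$$|\partial^\alpha\kappa_j*\psi_i(y)|\ls2^{j(n+|\alpha|)}(1+2^j|y|)^{-a-n-1}.$$
Hence $\lz_I\ls\sum_{|i-j|\le m}(\varphi_i^*f)_a$ on $Q_I$. Given $P$, let $R:=P^{(m+1)}\times[0,2^{m+1}\ell(P))$. Then $\phi(R)\sim\wphi(P)$ and, by disjointness,
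$$\sum_{I\subset P}\ell(I)^{-s(\cdot)}\lz_I\chi_{Q_I}\ls\chi_R\sup_{i\ge0,\ 2^{-i}\le\ell(R)}2^{is(\cdot)}(\varphi_i^*f)_a.$$
The estimate now follows from \eqref{cont} and Lemma \ref{l-known}(i). For $g\in B$, the corresponding pointwise bound for $\lz_I$ holds on $I$, and we use the second line of \eqref{cont}. The statement on $\eta_Ig_j$ follows from the Leibniz rule.
\end{proof}

Fix $\zeta\in C_c^\infty((-1,1))$ with $\zeta(0)=1$ and vanishing moments of order less than $L$.

\begin{lemma}\label{l-ext}
Let $\lz\in b$ and let $a_I$ be $K$-atoms on $\rd$. Then
\begin{equation}\label{ext}
f(x,x_n):=\sum_I\lz_Ia_I(x)\,\zeta(x_n/\ell(I))
\end{equation}
converges in $\cs'(\rn)$ and $\|f\|_F\ls\|\lz\|_b$. If $\sum_{I\subset U}|I||\lz_I|<\infty$ for every $U$, then $(\Theta_N*f)(\cdot,0)\to\sum_I\lz_Ia_I$ in $L^1_{\rm loc}(\rd)$.
\end{lemma}

\begin{proof}
The function $A_I:=a_I(x)\zeta(x_n/\ell(I))$ is a bounded multiple of a $(K,L)$-atom for $Q_I$, with support in $5Q_I$. A dyadic cube $R$ containing some $Q_I$ has the form $P\times[0,\ell(P))$ or $P\times[\ell(P),2\ell(P))$, and so $\phi(R)\sim\wphi(P)$. Thus Lemma \ref{l-known}(ii) and \eqref{cont} give the first assertion.

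Let $\Omega\subset\rd$ be a closed ball. The terms with $\operatorname{dist}(I,\Omega)>2\sqrt d$ add up to a tempered distribution which vanishes near $\Omega\times\{0\}$. Its convolutions with $\Theta_N$ tend to $0$ uniformly on this set. For the remaining terms, $(\Theta_N*A_I)(\cdot,0)\to a_I$ uniformly, and
$$\|(\Theta_N*A_I)(\cdot,0)\|_{L^1(\rd)}\le\|\Theta\|_{L^1}\sup_{x_n}\|A_I(\cdot,x_n)\|_{L^1(\rd)}\ls|I|.$$
Dominated convergence for series completes the proof.
\end{proof}

\section{A characterization of the existence of traces}\label{s3}

In this section, we determine when $F$ has a trace. With $\phi_*$ and $\Lambda$ as in \eqref{Lambda}, let
$$h_I:=\phi_*(I)^{p_I},\qquad v_I:=\frac{|I|\Lambda_I}{h_I},\qquad
u_I(t):=\begin{cases}\min\{1,(v_I/t)^{p_I'}\},&p_I>1,\\ \chi_{(0,v_I)}(t),&p_I\le1.\end{cases}$$
Given a family $\mathcal P\subset\ci(U)$, call $I\in\ci(U)$ \emph{uncovered} if it is contained in no member of $\mathcal P$. Define
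\begin{equation}\label{content}
R_U(t):=\inf_{\mathcal P\subset\ci(U)}\Big\{\sum_{P\in\mathcal P}h_P+\sum_{I\ {\rm uncovered}}h_Iu_I(t)\Big\},\qquad
\mathcal C(U):=\int_0^\infty R_U(t)\,dt.
\end{equation}
We call the expression in braces the \emph{cost} of $\mathcal P$. The function $R_U$ is nonincreasing and bounded by $h_U$.

\begin{theorem}\label{t-ex}
Let $p,q,s,\phi$ be as in Definition \ref{d-F}. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ has a trace.
\item[(ii)] For each $w\in C_c^\infty(\rd)$ there is a constant $C_w$ such that, for all $f\in C_c^\infty(\rn)$, $|\int f(x,0)w(x)\,dx|\le C_w\|f\|_F$.
\item[(iii)] $\mathcal C(U)<\infty$ for every $U\in\ci_0$.
\end{enumerate}
In this case the limit in Definition \ref{d-tr} exists in $L^1_{\rm loc}(\rd)$ and is independent of $\Theta$, and $\|\Tr f\|_{L^1(U)}\ls\mathcal C(U)\|f\|_F$. Moreover,
$$\Tr F=\mathbf A:=\Big\{\sum_I\lz_Ia_I:\ \lz\in b,\ a_I\ \text{is a $K$-atom for}\ I\Big\},$$
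where the series converge absolutely in $L^1_{\rm loc}(\rd)$. The quotient quasi-norm on $\Tr F$ is equivalent to $\|g\|_{\mathbf A}:=\inf\|\lz\|_b$, the infimum being taken over all such representations of $g$.
\end{theorem}

The criterion takes a simple form in the two most studied cases.

\begin{corollary}\label{c-one}
Let $\phi\equiv1$. Then $F$ has a trace if and only if
\begin{enumerate}
\item[(a)] $\beta\ge\sigma$ almost everywhere on $\{x\in\rd:p(x)\le1\}$;
\item[(b)] $\beta>0$ almost everywhere on $\{x\in\rd:p(x)>1\}$ and, for every $U$, there is a $t\ge1$ with
$$\int_{U\cap\{p>1\}}\frac{t^{-p'(x)}}{\beta(x)}\,dx<\infty.$$
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c-const}
Let $p$ and $s$ be constant, $\phi(Q)=|Q|^\tau$ with $\tau\ge0$, and $\theta:=n\tau p$. Then $F$ has a trace if and only if
$$\begin{cases}
s>n/p-n\tau&\text{when }\theta>d,\\
s>1/p&\text{when }\theta\le d\text{ and }p>1,\\
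s\ge1/p+(d-\theta)(1/p-1)\quad&\text{when }\theta\le d\text{ and }p\le1.
\end{cases}$$
\end{corollary}

\begin{remark}
The existence of the trace is not determined by the values taken by the exponents. Let $\phi\equiv1$, $p\equiv2$ and $s(x,x_n)=\frac12+\min\{1,|x|\}^\nu$ with $\nu>0$. The range of $s$ does not depend on $\nu$, but, by Corollary \ref{c-one}, the trace exists precisely when $\nu<n-1$.
\end{remark}

The proof of Theorem \ref{t-ex} rests on the following lemma. It uses systematic sampling \cite{ma} and the greedy algorithm for polymatroids \cite{ed}; both arguments are given in full.

\begin{lemma}\label{l-content}
Let $S(U):=\sup\{\sum_{I\subset U}|I||\lz_I|:\|\lz\|_b\le1\}$. Then $S(U)\sim\mathcal C(U)$, uniformly in $U$ and in the points $x_I$.
\end{lemma}

\begin{proof}
Call a nonnegative sequence $y$ on $\ci(U)$ \emph{feasible} if
\begin{equation}\label{feasible}
\sum_{I\subset P}h_Iy_I\le h_P\qquad\text{for all }P\in\ci(U).
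\end{equation}
A feasible sequence satisfies $y_I\le1$. If $\lz$ is supported in $\ci(U)$ and $|\lz_I|=\Lambda_Iy_I^{1/p_I}$, then $\|\lz\|_b\le1$ means that $\sum_{I\subset P}h_Iy_I\phi_*(P)^{-p_I}\le1$ for all $P\in\ci(U)$. By \eqref{log} and \eqref{poly},
\begin{equation}\label{mono}
h_I\le\phi_*(P)^{p_I}\sim h_P\qquad\text{for }I\subset P\subset U.
\end{equation}
Let $\rho_I:=\max\{1,p_I\}$ and
$$S_1:=\sup_{y\ {\rm feasible}}\sum_Ih_Iv_Iy_I^{1/p_I},\qquad S_2:=\sup_{y\ {\rm feasible}}\sum_Ih_Iv_Iy_I^{1/\rho_I}.$$
It follows that $S(U)\sim S_1\le S_2$.

\emph{Step 1)} We prove that $S_2\ls S_1$. Let $y$ be feasible and finitely supported. Order its support depth first, so that the cubes contained in any given $P$ are consecutive. For each $\nu\in\mathbb Z$, list in this order the cubes with $2^\nu\le h_I<2^{\nu+1}$, and assign to them adjacent half-open intervals of lengths $y_I$. Let $\omega$ be uniformly distributed on $[0,1)$. Put $z_I:=1$ if the interval of $I$ meets $\omega+\mathbb Z$, and $z_I:=0$ otherwise. Then $\mathbb Ez_I=y_I$.

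Within one class $\nu$, the intervals of the cubes $I\subset P$ form a single interval. Hence $\sum z_I\le1+\sum y_I$, the sums being taken over these cubes. By \eqref{mono}, only classes with $2^\nu\le Ch_P$ occur inside $P$. Therefore
$$\sum_{I\subset P}h_Iz_I\le2\sum_{I\subset P}h_Iy_I+\sum_{2^\nu\le Ch_P}2^{\nu+1}\ls h_P,$$
so a fixed multiple of $z$ is feasible for every $\omega$. Since $z_I\in\{0,1\}$,
$$\sum_Ih_Iv_Iy_I=\mathbb E\sum_Ih_Iv_Iz_I^{1/p_I}\ls S_1.$$
As $y_I^{1/\rho_I}\le y_I+y_I^{1/p_I}$, we conclude that $S_2\ls S_1$.

\emph{Step 2)} We prove that $S_2\sim\mathcal C(U)$. For $0\le y_I\le1$,
\begin{equation}\label{layer}
\int_0^\infty\min\{y_I,u_I(t)\}\,dt=\int_0^{y_I}|\{t:u_I(t)>z\}|\,dz=\rho_Iv_Iy_I^{1/\rho_I}.
\end{equation}
If $y$ is feasible, then $\sum_Ih_I\min\{y_I,u_I(t)\}$ is at most the cost of any family $\mathcal P$. Integrating in $t$ gives $S_2\le\mathcal C(U)$.

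For the converse, define $R^N(t)$ as in \eqref{content}, with both sums restricted to cubes of side length at least $2^{-N}$. The restricted costs are continuous on the compact space $\{0,1\}^{\ci(U)}$ of all families, and they increase to the full cost. Hence $R^N(t)\uparrow R_U(t)$.

Fix $M,N$, and consider only sequences supported on cubes of side length at least $2^{-N}$. Put $y^{M+1}:=0$. For $i=M,M-1,\dots,-M$, let $y^i$ maximize $\sum_Ih_Iy_I$ among the feasible $y$ with $y^{i+1}\le y\le u(2^i)$. Let $\mathcal P$ consist of the maximal cubes for which $y^i$ gives equality in \eqref{feasible}. Every uncovered $I$ with $\ell(I)\ge2^{-N}$ satisfies $y^i_I=u_I(2^i)$, since otherwise $y_I^i$ could be increased. Consequently $\sum_Ih_Iy^i_I\ge R^N(2^i)$.

The sequence $y:=y^{-M}$ satisfies $\min\{y,u(t)\}\ge y^i$ for $t\le2^i$. Thus, by \eqref{layer},
$$\max\{1,p_+\}\,S_2\ge\sum_{|i|\le M}2^{i-1}R^N(2^i).$$
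Letting $N\to\infty$ and then $M\to\infty$, we obtain the lower bound $\mathcal C(U)/2$. This proves Lemma \ref{l-content}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ex}]
Assume (iii). Apply Lemma \ref{l-res} with $\kappa_0:=\Theta$ and $\kappa:=\Theta-2^{-n}\Theta(\cdot/2)$. Then $(\Theta_N*f)(\cdot,0)=\sum_{j\le N}g_j$ and, by Lemma \ref{l-content},
$$\sum_j\|g_j\|_{L^1(U)}\le\sum_{I\subset U}|I|\lz_I\ls\mathcal C(U)\|f\|_F.$$
This proves (i), the convergence in $L^1_{\rm loc}$ and the stated bound. It also proves (ii), because $\Tr f=f(\cdot,0)$ for test functions. The same estimate, with $\kappa$ the difference of two choices of $\Theta$, shows that the limit is independent of $\Theta$. Since $\Tr f=\sum_j\sum_{I\in\ci_j}\eta_Ig_j$, we have $\|\Tr f\|_{\mathbf A}\ls\|f\|_F$. Conversely, by Lemma \ref{l-ext}, every $g\in\mathbf A$ is the trace of some $f$ with $\|f\|_F\ls\|g\|_{\mathbf A}$.

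Now choose $K$-atoms $a_I$ such that
\begin{equation}\label{bump}
0\le a_I\in C_c^\infty(\operatorname{int}I),\qquad\int a_I=c|I|
\end{equation}
with a fixed $c>0$. Let $\mathcal E\lz$ be the corresponding sum \eqref{ext}, and let $0\le w\in C_c^\infty(\rd)$ equal $1$ on $U$. If (ii) holds, then every finitely supported $\lz\ge0$ satisfies
\begin{equation}\label{test}
c\sum_{I\subset U}|I|\lz_I\le\int\mathcal E\lz(x,0)w(x)\,dx\le C(w)\|\lz\|_b.
\end{equation}
If (i) holds, then the functionals $\lz\mapsto\int(\Theta_N*\mathcal E\lz)(x,0)w(x)\,dx$ are continuous on $b$ and converge pointwise. By the Banach-Steinhaus theorem they are uniformly bounded, which again gives \eqref{test}. In both cases $S(U)<\infty$, and (iii) follows from Lemma \ref{l-content}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-one}]
Here $h_I=1$, $v_I=\ell(I)^{d+\beta_I-d/p_I}$ and $R_U(t)=\min\{1,\sum_{I\subset U}u_I(t)\}$. Regard $u_I(t)$ as a function of $x_I\in I$, and let $W(t)$ be the sum over $I\subset U$ of its mean values.

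Suppose that $W(t_0)<\infty$. We can choose the points $x_I$ so that $\sum_Iu_I(t_0)<\infty$. Only finitely many $v_I$ exceed $t_0$ and, after enlarging $t_0$, none does. Then $u_I(t)\le(t_0/t)^\nu u_I(t_0)$ for $t\ge t_0$, where $\nu:=(\max\{2,p_+\})'>1$. Hence $\mathcal C(U)$ and $S(U)$ are finite.

Conversely, $tR_U(t)\le\mathcal C(U)\ls S(U)$, uniformly in the points $x_I$. If $S(U)<\infty$, there is therefore one $t$ with $\sum_Iu_I(t)<1$ for all choices of points, and so $W(t)\le1$.

It remains to compute $W(t)$ for $t\ge1$. It is the integral over $U$ of the function which equals
$$\sum_{j\ge0}2^{jd}\chi_{\{2^{-j(\beta-\sigma)}>t\}}\ \text{ on }\{p\le1\},\qquad
\sum_{j\ge0}\min\{2^{jd},t^{-p'}2^{-j\beta p'}\}\ \text{ on }\{p>1\}.$$
The first sum is zero if $\beta\ge\sigma$ and infinite otherwise. The second is infinite if $\beta\le0$, and comparable to $t^{-p'}(1+1/(\beta p'))$ otherwise. Since $1\le p'\le2^{p'}$, the factor $1/p'$ is absorbed by doubling $t$.
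\end{proof}

\begin{proof}[Proof of Corollary \ref{c-const}]
If $\theta>d$, then $\Lambda\in b$. Hence, by \eqref{single},
$$S(U)\sim\sum_{I\subset U}|I|\Lambda_I=\sum_{j\ge0}2^{-j(s+n\tau-n/p)}.$$

Let $\theta\le d$. Then $h_I=\ell(I)^\theta\ge|I|$ and $v_I=\ell(I)^e$, where $e:=\beta-(d-\theta)(1/p-1)$. Suppose first that $p\le1$. If $e\ge0$, then $R_U(t)=0$ for $t\ge1$. If $e<0$, then, for each $t$, $u_I(t)=1$ on a whole generation of cubes, and so $R_U(t)\ge1$.

For $p>1$ we have $h_Iu_I(t)=\min\{h_I,t^{-p'}|I|\ell(I)^{\beta p'}\}$. If $\beta>0$, then $R_U(t)\ls t^{-p'}$. If $\beta\le0$, then a family of finite cost must cover almost all of $U$, and so $R_U(t)\ge1$. The corollary now follows from Theorem \ref{t-ex}.
\end{proof}

\section{The optimal range of the trace theorem}\label{s4}

In this section, we determine when \eqref{formula} holds. For $\varepsilon>0$, let
$$\cb_\varepsilon:=\{I\in\ci:\ \ell(I)\le\varepsilon,\ \beta_I-\sigma_I<\varepsilon\}.$$

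\begin{theorem}\label{t-for}
Let $p,q,s,\phi$ be as in Definition \ref{d-F}. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ has a trace and $\Tr F=B$.
\item[(ii)] $\|f(\cdot,0)\|_B\ls\|f\|_F$ for all $f\in C_c^\infty(\rn)$.
\item[(iii)] There is an $\varepsilon>0$ such that
\begin{equation}\label{carleson}
\sup_P\sum_{I\in\cb_\varepsilon,\,I\subset P}\bigg[\frac{\phi_*(I)}{\wphi(P)}\bigg]^{p_I}<\infty
\quad\text{and}\quad
\sup_{J\in\ci}\sum_{I\in\cb_\varepsilon,\,I\subset J}\frac{|I|\Lambda_I}{|J|\Lambda_J}<\infty.
\end{equation}
\end{enumerate}
In this case $\Tr:F\to B$ is bounded and has a bounded linear right inverse.
\end{theorem}

\begin{corollary}\label{c-tau}
Let $\phi(Q)=|Q|^\tau$ with $\tau\ge0$, and let the exponents be variable. Then \eqref{formula} holds if and only if
$$\inf_{x\in\rd}\max\Big\{\beta(x)-\sigma(x),\ \min\Big\{n\tau p(x)-d,\ s(x,0)+n\tau-\frac n{p(x)}\Big\}\Big\}>0.$$
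\end{corollary}

\begin{remark}
(i) If $\inf_{\rd}(\beta-\sigma)>0$, then $\cb_\varepsilon$ is empty for small $\varepsilon$, and \eqref{formula} holds for every $\phi$. This case contains \cite[Theorem 4.1]{yzy}, since \eqref{old} implies $\inf_{\rd}(\beta-\sigma)>0$.

(ii) For $\tau=0$, Corollary \ref{c-tau} shows that the condition of \cite[Theorem 3.13]{dhr}, imposed on the hyperplane only, is necessary and sufficient. For constant exponents, it shows that the range of $s$ in \cite{bhyy,bhyy2} is the exact range of \eqref{formula}.

(iii) Let the exponents be constant, $p<1$ and $0<\theta=n\tau p<d$. In terms of the slope parameter $\varrho=\theta-n$ of \cite{ht}, the trace exists if and only if $\beta\ge(|\varrho|-1)(1/p-1)$, in agreement with the slope rules. In contrast, \eqref{formula} holds if and only if $\beta>(n-1)(1/p-1)$. Thus $n$ cannot be replaced by $|\varrho|$ in the condition for \eqref{formula}.
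\end{remark}

To prove Theorem \ref{t-for}, we study the operators
$$(E\lz)_J:=2^{-d}\sum_{I^{(1)}=J}\lz_I,\qquad (H\lz)_J:=\sum_{k\ge0}(E^k\lz)_J=\sum_{I\subset J}\frac{|I|}{|J|}\lz_I.$$
Let $\lz\ge0$. Jensen's inequality if $p_J\ge1$, and the subadditivity of $t^{p_J}$ if $p_J<1$, give
\begin{equation}\label{jensen}
|J|\big(\ell(J)^{-\beta_J}(E^k\lz)_J\big)^{p_J}\le\sum_{I^{(k)}=J}|I|\big(2^{-k(\beta_J-\sigma_J)}\ell(I)^{-\beta_J}\lz_I\big)^{p_J}.
\end{equation}
Equality holds if $p_J\ge1$ and these $\lz_I$ are all equal, or if $p_J<1$ and at most one of them is nonzero.

If $J=I^{(k)}$ and $\ell(J)\le2^{-m}$, then $N_I\sim2^kN_J$ and $N_J\ge2^{m+1}$. By \eqref{log}, Lemma \ref{l-change} therefore applies to $(\bar p_I,\bar\beta_I)=(p_J,\beta_J)$ with
\begin{equation}\label{freeze}
A=C2^{Ck/(m+1)}.
\end{equation}
Let $\delta\in\mathbb R$, and let $\mathcal G$ be a family of cubes $J$ with $\ell(J)\le2^{-m}$ and $\beta_J-\sigma_J\ge\delta$. The values of $E^k\lz$ on $\ci(P)$ depend only on $\lz\chi_{\ci(P)}$. Hence \eqref{jensen} and \eqref{freeze} yield
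\begin{equation}\label{good}
\|\chi_{\mathcal G}E^k\lz\|_b\ls2^{-k\delta+C_1k/(m+1)}\|\lz\|_b,
\end{equation}
with constants independent of $k$ and $m$. Taking $m=0$ and $\mathcal G=\ci$, we see that $E$ is bounded on $b$.

The next lemma passes from an operator with cancellation to the positive operator $E$.

\begin{lemma}\label{l-sign}
Suppose that a matrix $T=(T_{JI})$ satisfies $\|T\lz\|_b\ls\|\lz\|_b$ for finitely supported $\lz$, and $|T_{JI}|\gtrsim|I|/|J|$ whenever $I\subset J$. Then $\|E^k\|_{b\to b}\ls(k+1)^{-1/2}$.
\end{lemma}

\begin{proof}
By the Fatou property, it suffices to consider a finitely supported $\lz\ge0$ which vanishes on the cubes of side length greater than $2^{-k}$. Let $\mathcal F\subset\ci$ be the finite set of cubes that contain a cube of its support. Take independent random signs $\epsilon_J,\epsilon'_J$, $J\in\mathcal F$, and let
$$Z_{RI}:=\sum_{J\in\mathcal F}T_{RJ}\,\epsilon_J\,T_{JI},\qquad R,I\in\ci.$$
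The matrix $Z$ is bounded on finitely supported sequences, uniformly in the signs. If $\lz_I\neq0$ and $R=I^{(k)}$, then each of the $k+1$ cubes $J$ with $I\subset J\subset R$ satisfies $|T_{RJ}T_{JI}|\gtrsim2^{-kd}$. By Khintchine's inequality,
\begin{equation}\label{khin}
(\mathbb E|Z_{RI}|^r)^{1/r}\gtrsim\sqrt{k+1}\,2^{-kd}.
\end{equation}

Choose unimodular $\omega_I$, depending only on the signs $\epsilon_J$, such that $Z_{I^{(k)}I}\,\omega_I=|Z_{I^{(k)}I}|$. Put $\mu_I:=\epsilon'_{I^{(k)}}\omega_I\lz_I$ on the support of $\lz$, and $\mu_I:=0$ elsewhere. For $R\in\mathcal F$,
$$(Z\mu)_R=\epsilon'_RX_R+Y_R,\qquad X_R:=\sum_{I^{(k)}=R}|Z_{RI}|\lz_I,$$
where $X_R$ and $Y_R$ do not depend on $\epsilon'_R$. Hence $\mathbb E|(Z\mu)_R|^r\ge\frac12\mathbb EX_R^r$. Since $r\le1$, the reverse Minkowski inequality and \eqref{khin} give
$$(\mathbb EX_R^r)^{1/r}\gtrsim\sqrt{k+1}\,(E^k\lz)_R.$$
Finally, by \eqref{convex},
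$$\sqrt{k+1}\,\|E^k\lz\|_b\ls\big\|(\mathbb E|Z\mu|^r)^{1/r}\big\|_b\le(\mathbb E\|Z\mu\|_b^r)^{1/r}\ls\|\lz\|_b,$$
which proves the lemma.
\end{proof}

\begin{lemma}\label{l-nec}
If $\|E^k\|_{b\to b}\to0$, then \eqref{carleson} holds for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
The two conditions in \eqref{carleson} say, respectively, that
\begin{equation}\label{carleson2}
\Lambda\chi_{\cb_\varepsilon}\in b\qquad\text{and}\qquad H(\Lambda\chi_{\cb_\varepsilon})\ls\Lambda.
\end{equation}
Since $E$ is bounded, $\|E^k\|$ decays geometrically, and so $H$ is bounded. By \eqref{single}, it is thus enough to prove the first condition.

Let $k\ge1$ and $\varepsilon:=2^{-k}$. For $\mu\ge0$ supported in $\cb_\varepsilon$, define $V\mu$ as follows. Let $J\in\cb_\varepsilon$. If $p_J\ge1$, put $(V\mu)_I:=\mu_J$ for all $I$ with $I^{(k)}=J$. If $p_J<1$, put $(V\mu)_I:=2^{kd}\mu_J$ for one fixed such $I$. All other entries are zero. Then $E^kV\mu=\mu$, and $V\mu$ gives equality in \eqref{jensen}. Also $2^{k(\beta_J-\sigma_J)}\le2$ on $\cb_\varepsilon$, and the number \eqref{freeze} is bounded for $m=k$. Hence $[V\mu]\ls[\mu]$, uniformly in $k$.

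Let $\lz:=\Lambda\chi_{\mathcal F}$, where $\mathcal F\subset\cb_\varepsilon$ is finite. For every $P$,
$$(V\lz)\chi_{\ci(P)}\le V(\lz\chi_{\ci(P)})+\sum_{i=1}^kV(\lz\chi_{\{P^{(i)}\}}).$$
By \eqref{single}, $[\lz\chi_{\{P^{(i)}\}}]\le\wphi(P^{(i)})\le C^k\wphi(P)$. Therefore
$$\|\lz\|_b\le\|E^k\|\,\|V\lz\|_b\le\|E^k\|\,\big(C_2\|\lz\|_b+C(k)\big),$$
where $C_2$ is independent of $k$, and both constants are independent of $\mathcal F$. Fix $k$ with $C_2\|E^k\|\le1/2$. Since $\|\lz\|_b<\infty$, we obtain a bound for $\|\lz\|_b$ independent of $\mathcal F$. The Fatou property now gives $\Lambda\chi_{\cb_\varepsilon}\in b$.
\end{proof}

\begin{lemma}\label{l-suf}
If \eqref{carleson} holds for some $\varepsilon>0$, then $H$ is bounded on $b$.
\end{lemma}

\begin{proof}
Choose $m$ so large that $2^{-m}\le\varepsilon$, $C_1/(m+1)\le\varepsilon/4$, and $\beta-\sigma$ oscillates by less than $\varepsilon/2$ on each cube of $\ci_m$. Split the cubes $J$ with $\ell(J)\le2^{-m}$ into the family $\mathcal G$ on which $\beta_J-\sigma_J\ge\varepsilon/2$ and the remaining family $\mathcal G'$.

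Let $\lz\ge0$ and $\|\lz\|_b\le1$. Summing \eqref{good} over $k$ gives $\|\chi_{\mathcal G}H\lz\|_b\ls1$. If $J\in\mathcal G'$, then $\ci(J)\subset\cb_\varepsilon$. Thus \eqref{single} and \eqref{carleson2} give $\chi_{\mathcal G'}H\lz\ls\Lambda\chi_{\cb_\varepsilon}\in b$. The lemma follows from the identity
$$H\lz=\sum_{k<m}E^k\lz+E^m(\chi_{\mathcal G\cup\mathcal G'}H\lz)$$
and the boundedness of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-for}]
(i)$\Rightarrow$(ii). The spaces $F$ and $B$ are complete, by their embeddings into $\cs'$ and Fatou's lemma. By Theorem \ref{t-ex}, $\Tr:F\to L^1_{\rm loc}$ is continuous. The closed graph theorem shows that $\Tr:F\to B$ is bounded.

(ii)$\Rightarrow$(iii). Let $a_I$ be as in \eqref{bump}. By (ii) and Lemma \ref{l-ext}, $\|\sum\lz_Ia_I\|_B\ls\|\lz\|_b$ for finitely supported $\lz$. Choose $\kappa$ with $\widehat\kappa\in C_c^\infty(\rd\setminus\{0\})$ and $\operatorname{Re}\kappa\ge1/2$ on $[-1,1]^d$; a dilate of any such kernel with $\kappa(0)=1$ will do. Put $\kappa_0:=\kappa$ and
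$$T_{JI}:=(\kappa_j*a_I)(c_J),\qquad J\in\ci_j.$$
Then $|T_{JI}|\gtrsim|I|/|J|$ for $I\subset J$, and $T$ is bounded by Lemma \ref{l-res}. Lemmas \ref{l-sign} and \ref{l-nec} give (iii).

(iii)$\Rightarrow$(i). By Lemma \ref{l-suf} and \eqref{single},
$$\sum_{I\subset U}|I||\lz_I|=(H|\lz|)_U\ls\Lambda_U\|\lz\|_b.$$
By Lemma \ref{l-content} and Theorem \ref{t-ex}, $F$ has a trace and $\Tr F=\mathbf A$. By \eqref{poly}, the series defining $\mathbf A$ converge absolutely in $L^1((1+|x|)^{-M}dx)$ for some $M$, and hence in $\cs'(\rd)$. It remains to show that $\mathbf A=B$.

For $|\alpha|<L$, choose $\omega_\alpha\in C_c^\infty((-\frac12,\frac12)^d)$ with $\int x^\gamma\omega_\alpha\,dx=\delta_{\alpha\gamma}$ for $|\gamma|<L$. The function
$$\Pi_Jw:=\sum_{|\alpha|<L}\omega_\alpha\Big(\frac{\cdot-c_J}{\ell(J)}\Big)\frac1{|J|}\int w(x)\Big(\frac{x-c_J}{\ell(J)}\Big)^\alpha dx$$
has the same moments of order less than $L$ as $w$. For a $K$-atom $a_I$ with $I\in\ci_j$, write
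$$a_I=(a_I-\Pi_Ia_I)+\sum_{k=1}^j(\Pi_{I^{(k-1)}}a_I-\Pi_{I^{(k)}}a_I)+\Pi_{I^{(j)}}a_I.$$
Each term is $C|I|/|J|$ times a $(K,L)$-atom for $J$, where $J$ is $I$, $I^{(k)}$ and $I^{(j)}$, respectively. Insert this into $g=\sum\lz_Ia_I$ and collect the terms that belong to the same $J$. We obtain
$$g=C\sum_J(H|\lz|)_J\,\widetilde a_J$$
with $(K,L)$-atoms $\widetilde a_J$. The rearrangement is justified because $H|\lz|\in b$, so the double series also converges absolutely in the above weighted space. Lemma \ref{l-known}(ii) and \eqref{cont} give $\|g\|_B\ls\|\lz\|_b$.

Conversely, take kernels on $\rd$ as in Lemma \ref{l-res} with $\sum_j\widehat\kappa_j=1$. For $g\in B$, that lemma shows that $g=\sum_j\sum_{I\in\ci_j}\eta_I(\kappa_j*g)$ belongs to $\mathbf A$. By Lemma \ref{l-ext}, the linear map
$$g\mapsto\sum_{j\ge0}(\kappa_j*g)(x)\,\zeta(2^jx_n)$$
is a bounded right inverse of $\Tr$. The proof of Theorem \ref{t-for} is complete.
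\end{proof}

\begin{proof}[Proof of Corollary \ref{c-tau}]
Let $\gamma(x):=s(x,0)+n\tau-n/p(x)$, so that $\Lambda_I=\ell(I)^{\gamma(x_I)}$. By \eqref{log}, the terms of the two sums in \eqref{carleson} are comparable to
$$\big(\ell(I)/\ell(P)\big)^{n\tau p_I}\qquad\text{and}\qquad\big(\ell(I)/\ell(J)\big)^{d+\gamma(x_I)}.$$
If the infimum in the corollary is at least $\varepsilon>0$, then both exponents are at least $d+\varepsilon$ on $\cb_\varepsilon$, and \eqref{carleson} holds.

Conversely, assume \eqref{carleson} and let $\beta(x)-\sigma(x)<\varepsilon$. All sufficiently small dyadic cubes $P\ni x$ satisfy $\ci(P)\subset\cb_\varepsilon$. Letting $P=J$ shrink to $x$ and using Fatou's lemma, we obtain
$$\sum_{k\ge0}2^{-k(n\tau p(x)-d)}+\sum_{k\ge0}2^{-k\gamma(x)}\le C,$$
with $C$ independent of $x$. Hence $n\tau p(x)-d$ and $\gamma(x)$ are bounded below by a positive constant at all such $x$.
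\end{proof}

\section{Several intrinsic characterizations of trace spaces}\label{s5}

In this section, we describe $\mathbf A$ without atoms. For $g\in L^1_{\rm loc}(\rd)$, let
$$(\osc g)_I:=\min_\pi\Big(\frac1{|I|}\int_{3I}|g-\pi|^r\,dx\Big)^{1/r},$$
where $\pi$ runs over the polynomials of degree less than $K$ if $\ell(I)<1$, and $\pi=0$ if $\ell(I)=1$. We write $\langle g\rangle_Q$ for the mean of $g$ over a cube $Q$. The space $\mathrm{bmo}(\rd)$ has the norm $\sup_{\ell(Q)<1}\langle|g-\langle g\rangle_Q|\rangle_Q+\sup_{\ell(Q)\ge1}\langle|g|\rangle_Q$.

\begin{theorem}\label{t-int}
The following identities hold with equivalent quasi-norms.
\begin{enumerate}
\item[(i)] If $F$ has a trace, $\inf\beta>0$ and $K$ is large enough, then
$$\Tr F=\{g\in L^1_{\rm loc}(\rd):\ \|\osc g\|_b<\infty\}.$$
\item[(ii)] If $p\equiv s\equiv1$ and $\phi(Q)=|Q|^\tau$ with $0\le\theta:=n\tau<d$, then $\Tr F$ is the Morrey space of all $g$ with $\sup_P\ell(P)^{-\theta}\int_P|g|<\infty$.
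\item[(iii)] If $p\le1$ is constant, $s\equiv1/p$ and $\phi(Q)=|Q|^\tau$ with $n\tau p=d$, then $\Tr F=\mathrm{bmo}(\rd)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $p,s$ be constant and $\phi(Q)=|Q|^\tau$. By Corollaries \ref{c-const} and \ref{c-tau}, the trace exists while \eqref{formula} fails exactly when
$$p\le1,\qquad\theta=n\tau p\le d,\qquad(d-\theta)(1/p-1)\le\beta\le d(1/p-1).$$
Theorem \ref{t-int} covers all these cases, since $\beta=0$ forces $p=1$ or $\theta=d$. Part (i) uses classical local polynomial approximation. The constructions in (ii) and (iii) adapt those of Gagliardo \cite{ga} and Varopoulos \cite{va}, respectively.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t-int}]
In each case $\Tr F=\mathbf A$, by Theorem \ref{t-ex} and Corollary \ref{c-const}. We shall use that, if $G_j=\sum_{I\in\ci_j}\eta_I\pi_I$ with polynomials $\pi_I$, then
\begin{equation}\label{tele}
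G_j-G_{j-1}=\sum_{I\in\ci_j}\eta_I\sum_{J\in\ci_{j-1}}\eta_J(\pi_I-\pi_J).
\end{equation}

(i) Let $(\mathcal N\lz)_I$ be the sum of $|\lz_J|$ over all $J\in\ci$ with $\ell(J)\in\{\ell(I),2\ell(I)\}$ and $3J\cap3I\ne\emptyset$. Every cube occurs in boundedly many such pairs, and Lemma \ref{l-change} allows us to replace $(p_I,\beta_I)$ by $(p_J,\beta_J)$. For $I\subset P$, these $J$ lie in boundedly many dyadic cubes of side length $2\ell(P)$ near $P$. Hence $\mathcal N$ is bounded on $b$. We take $K$ with $2^K>\|\mathcal N\|$.

Let $g=\sum\lz_Ia_I\in\mathbf A$. On a given cube $3J$, subtract the Taylor polynomials of the atoms with $\ell(I)>\ell(J)$, and use $\int|a_I|^r\ls|I|$ for the other atoms. This gives
$$\osc g\ls\sum_{k\ge1}2^{-kK}\mathcal N^k\lz+\mathcal N\big((H|\lz|^r)^{1/r}\big).$$
Consider the sequence space built from $(p/r,r\beta,\wphi^{\,r})$, in which $|\lz|^r$ has norm $\|\lz\|_b^r$. For this space $\cb_\varepsilon$ is empty for small $\varepsilon$, because $p/r\ge1$ and $\inf r\beta>0$. By Lemma \ref{l-suf}, $H$ is bounded on it. Therefore $\|\osc g\|_b\ls\|\lz\|_b$.

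Conversely, let $\osc g\in b$, and let $\pi_I$ be minimizing polynomials, so that $G_0=0$. If $\eta_I\eta_J\not\equiv0$ in \eqref{tele}, then $3I\cap3J$ contains a cube of side length $\ell(I)$. All quasi-norms on the polynomials of degree less than $K$ are equivalent. Hence the term with index $I$ in \eqref{tele} is $C(\mathcal N\osc g)_I$ times a $K$-atom. Moreover,
$$\int_U|g-G_j|^r\ls\sum_{I\in\ci_j,\,I\subset3U}|I|(\osc g)_I^r\ls\Big(\sum_{I\in\ci_j,\,I\subset3U}|I|(\osc g)_I\Big)^r.$$
This tends to $0$, because $S(U')<\infty$ for all unit cubes $U'$. Thus $g=\sum_{j\ge1}(G_j-G_{j-1})$ and $\|g\|_{\mathbf A}\ls\|\osc g\|_b$.

(ii) Here $\|\lz\|_b=\sup_P\ell(P)^{-\theta}\sum_{I\subset P}|I||\lz_I|$. Using $|\lz_I|\le\ell(I)^{\theta-d}\|\lz\|_b$ for the cubes larger than $P$, we obtain
\begin{equation}\label{morrey}
\sum_I|\lz_I||3I\cap P|\ls\ell(P)^\theta\|\lz\|_b.
\end{equation}
Hence $\mathbf A$ embeds into the Morrey space.

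A Whitney partition of unity writes $\chi_I$, almost everywhere, as a sum of bounded multiples of $K$-atoms for disjoint dyadic subcubes of $I$. Thus \eqref{morrey} also gives $\|\sum\lz_I\chi_I\|_{\mathbf A}\ls\|\lz\|_b$. It remains to represent a function $g$ of Morrey norm $1$ in this form.

Let $M_jg:=\sum_{I\in\ci_j}\langle g\rangle_I\chi_I$. Then $\int_P|M_jg|\le\ell(P)^\theta$ for all $P$ and $j$. For each $U$, choose $0=j_0<j_1<\cdots$ such that
$$\|g-M_{j_m}g\|_{L^1(U)}\le2^{-j_{m-1}d}\|g\|_{L^1(U)},\qquad m\ge1.$$
On $U$, put $\Delta_0:=M_0g$ and $\Delta_m:=M_{j_m}g-M_{j_{m-1}}g$. Let $\lz_I$ be the value of $\Delta_m$ on $I$ if $I\in\ci_{j_m}\cap\ci(U)$, and let $\lz_I:=0$ for the other $I\subset U$. Then $g=\sum\lz_I\chi_I$ and, for $P\subset U$,
$$\sum_{I\subset P}|I||\lz_I|=\sum_{m:\,2^{-j_m}\le\ell(P)}\int_P|\Delta_m|.$$
The first two terms on the right are at most $2\ell(P)^\theta$ each. The others add up to at most $C|P|\le C\ell(P)^\theta$, since $\|\Delta_m\|_{L^1(U)}\le2^{1-j_{m-2}d}\|g\|_{L^1(U)}$ for $m\ge2$. We also have $\sum_{I\subset U}|I||\lz_I|\ls\|g\|_{L^1(U)}$, which settles the cubes $P$ with $\ell(P)>1$. Hence $\|\lz\|_b\ls1$.

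(iii) Here $\|\lz\|_b^p=\sup_P|P|^{-1}\sum_{I\subset P}|I||\lz_I|^p$. If $\|\lz\|_b\le1$, then $|\lz_I|\le1$, and so $\sum_{I\subset P}|I||\lz_I|\le|P|$. For any cube $Q$, the terms of $\sum\lz_Ia_I$ with $\ell(I)\le\ell(Q)$ contribute at most $C|Q|$ in $L^1(Q)$. The sum of the other terms oscillates by at most $C$ on $Q$, and is empty if $\ell(Q)\ge1$. Hence $\mathbf A$ embeds into $\mathrm{bmo}$.

Conversely, let $\|g\|_{\rm bmo}\le1$ and $\delta:=1/6$. It suffices to find $G$ with $\|G\|_{\mathbf A}\ls1$ and $\|g-G\|_{L^\infty}\le\delta$. Indeed, then $\|g-G\|_{\rm bmo}\le1/2$, and iteration gives $\|g\|_{\mathbf A}\ls1$.

Declare all cubes of $\ci_0$ to be stopping cubes. Inductively, given a stopping cube $Y$, add the maximal $I\subset Y$ with $|\langle g\rangle_I-\langle g\rangle_Y|>\delta$. For a stopping cube $Y_0$, the orthogonality of martingale differences and the John-Nirenberg inequality give
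$$\delta^2\sum_{Y\subsetneq Y_0}|Y|\le\int_{Y_0}|g-\langle g\rangle_{Y_0}|^2\ls|Y_0|,$$
where $Y$ runs over stopping cubes. Hence $\sum_{Y\subset P}|Y|\ls|P|$ for every $P$.

Let $Y(I)$ be the smallest stopping cube containing $I$, and put $\pi_I:=\langle g\rangle_{Y(I)}$. Then $|\pi_I-\langle g\rangle_I|\le\delta$. Thus every term of $G_0$ and of the outer sum in \eqref{tele} is a bounded multiple of a $K$-atom. The term with index $I$ in \eqref{tele} vanishes unless $Y(I)\ne Y(J)$ for some $J\in\ci_{j-1}$ with $2I\cap2J\ne\emptyset$. In that case there is a stopping cube $Y$ with
$$\ell(Y)\ge\ell(I),\qquad\operatorname{dist}(I,\partial Y)\ls\ell(I).$$
For a fixed $Y$, the volumes of all such $I$ add up to at most $C|Y|$.

Now consider only the cubes $I\subset P$. The relevant $Y$ with $\ell(Y)\le\ell(P)$ lie in a fixed dilate of $P$, and so they contribute at most $C|P|$. If $\ell(Y)>\ell(P)$, then $\operatorname{dist}(I,\partial P)\ls\ell(I)$, and these cubes $I$ also have total volume at most $C|P|$. Therefore $G:=\lim_jG_j$ exists in $L^1_{\rm loc}$ and $\|G\|_{\mathbf A}\ls1$.

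Finally, $\sum_{I\in\ci_j}\langle g\rangle_I\eta_I$ differs from $G_j$ by at most $\delta$ and tends to $g$ in $L^1_{\rm loc}$. Hence $\|g-G\|_{L^\infty}\le\delta$, and Theorem \ref{t-int} is proved.
\end{proof}

\end{document}
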